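\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\lam}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title[Discrete fractional Radon transforms and incidences]{Discrete fractional Radon transforms and point-hyperplane incidences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Pierce's theorem on the $(\ell^p,\ell^q)$ bounds for discrete fractional integration along the paraboloid of a positive definite quadratic form. The proof covers every order $0<\lam<1$ in every dimension, including the orders excluded from that theorem. A change of variables reduces the problem to counting incidences between lattice points and hyperplanes. We bound this count using Dirichlet's approximation theorem and the unitarity of the finite Fourier transform.
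\end{abstract}

\maketitle

\section{Introduction}

By the Hardy-Littlewood-Sobolev inequality, convolution on $\R^k$ with $|y|^{-k\lam}$, where $0<\lam<1$, maps $L^p$ to $L^q$ when $1<p<q<\infty$ and $1/q=1/p-(1-\lam)$. The corresponding inequality on $\Z^k$ follows by comparing sums with integrals. Once the kernel is placed on a curved set of lattice points, such comparisons miss the sharp exponents, and arithmetic enters the problem. The basic example is the operator
\beq\label{parabola}
f\mapsto \sum_{m\neq 0}\frac{f(n-m,t-m^2)}{|m|^{\lam}}
\eeq
on $\Z^2$. Its exact range of boundedness was found through the combined work of Stein and Wainger \cite{SW2}, \cite{SW3}, Oberlin \cite{Obe}, and Ionescu and Wainger \cite{IW}. Pierce \cite{Pie} then treated paraboloids in higher dimensions. Our purpose is to prove her theorem by a much shorter argument.

\subsection{The main theorem}
Fix two positive definite quadratic forms $Q_1,Q_2$ on $\Z^k$ whose coefficients are integers. For finitely supported $f:\Z^k\times\Z\to\C$, put
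\[
J_{Q_1,Q_2,\lam}f(n,t)=\sum_{m\in\Z^k\setminus\{0\}}\frac{f(n-m,t-Q_1(m))}{Q_2(m)^{k\lam/2}}.
\]

\begin{thm}\label{main_thm}
Let $k\geq1$, $0<\lam<1$ and $1\leq p,q\leq\infty$. There is a constant $C=C(k,Q_1,Q_2,\lam,p,q)$ such that
\[ \|J_{Q_1,Q_2,\lam}f\|_{\ell^q(\Z^{k+1})}\leq C\|f\|_{\ell^p(\Z^{k+1})} \]
for all finitely supported $f$ if and only if
\begin{enumerate}
\item[(i)] $1/q\leq 1/p-\frac{k}{k+2}(1-\lam)$,
\item[(ii)] $1/q<\lam$ and $1/p>1-\lam$.
\end{enumerate}
\end{thm}

Condition (ii) forces $p<\infty$, so the operator then extends to $\ell^p$ by density. Theorem 1 of \cite{Pie}, in its corrected form, is this statement under the extra hypothesis that $\lam>k/(2k+2)$ when $k\geq3$. We do not need that hypothesis.

The proof in \cite{Pie} expresses the Fourier multiplier through a theta function. It uses the transformation law of that function, Gauss sums, and a double decomposition of the major arcs, and it interpolates analytic families of operators between the lines $\Re(\lam)=1$ and $\Re(\lam)=-2/k$. Exponents with $q\neq p'$ are reached through the theorem of \cite{IW} on discrete singular Radon transforms.

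The closest later work is that of Dasu, Demeter and Langowski \cite{DDL}. For a sum of $k$ squares, they prove the sharp $(\ell^p,\ell^{p'})$ bound for the average over the paraboloid at a single scale $N$ when $\frac{k+4}{k+2}<p\leq2$. At the endpoint $p=\frac{k+4}{k+2}$ they lose a factor $N^\epsilon$. For that form, their theorem and a summation over scales provide a second route to Theorem \ref{main_thm}. Their proof uses a dyadic decomposition of the major arcs with mean-zero cutoffs, bounds for Weyl sums and Ramanujan sums, moments of a divisor function, and an $\epsilon$-removal argument.

None of these tools appears below, and we invoke no interpolation theorem. The outside results we use are Dirichlet's approximation theorem, Parseval's identity, and H\"older's inequality with its converse.

\subsection{Outline of the proof}
Since the kernel is positive, the theorem comes down to a counting problem. Given finite sets $E,F\subset\Z^{k+1}$, we must bound the number of pairs in $F\times E$ that differ by a point $(m,Q_1(m))$ with $|m|\leq N$. Expanding $Q_1(x-x')$ shows that, after a change of variables in each set, these pairs are incidences between points and hyperplanes.

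We write the number of incidences as the integral of an exponential sum over a single frequency $\theta$, and we dissect the circle according to a free parameter $R$. On the major arcs we bound the sum by its number of terms. On the minor arcs the sum is a bilinear form whose matrix is controlled by a finite Fourier transform of modulus at most $R$. The count is therefore at most a constant times
\[ N^2R^{-2}|E||F|+R^{k/2}(|E||F|)^{1/2}. \]
We choose $R$ in terms of $N$ and $|E||F|$ to balance the two terms. Although no cancellation has been used on the major arcs, this gives the endpoint estimate of \cite{DDL} in restricted weak type form, with no loss in $N$. Summing geometric series then gives the theorem.

Several ingredients have precedents. Stein and Wainger \cite{SW2} obtained results for $\lam>1/2$ from the measure of the set on which a multiplier is large. They also took the Fourier transform in the last variable alone, in their work \cite{SW1} on singular Radon transforms. Lemma \ref{bilinear} is a version of Vinogradov's classical estimate for bilinear exponential sums, and the incidence bound above resembles Vinh's bound \cite{Vinh} over finite fields. Testing discrete fractional integrals on sets goes back to Oberlin \cite{Obe}; see also \cite{HKLMY} for their relation to averages. Our summation over scales is an instance of a device of Bourgain \cite{Bou}. The passage from sets to functions is a standard argument of Marcinkiewicz type, and we present it as Huang and Yu do in their work \cite{HY1}, \cite{HY2} on cubes and higher powers. The point of the present paper is that the crude dissection just described already suffices for the sharp result.

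\subsection{Outline of the paper}
Section \ref{sec_prelim} contains the one exponential sum estimate we need. In Section \ref{sec_decomp} we state the counting bound and deduce from it that (i) and (ii) are sufficient. We prove the counting bound in Section \ref{sec_arcs}. The appendix, Section \ref{sec_nec}, shows that the two conditions are necessary.

\section{Preliminaries}\label{sec_prelim}

\subsection{Notation}
We write $e(\theta)=e^{2\pi i\theta}$ and $\T=\R/\Z$. For $x\in\Z^k$ we set $|x|=\max_i|x_i|$, and
\[ B_L=\{x\in\Z^k:|x|\leq L\}. \]
A finite set $E$ has cardinality $|E|$ and characteristic function $\chi_E$. The exponent conjugate to $p$ is $p'$, and $\langle f,g\rangle=\sum fg$. The notation $U\lesssim V$ means that $U\leq CV$ with $C$ depending at most on $k,Q_1,Q_2,\lam,p,q$.

From now on $Q=Q_1$. We have $Q(x)=\frac12x\cdot Ax$ for an invertible symmetric matrix $A$ with integer entries, and therefore
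\beq\label{polar}
Q(x-x')=Q(x)+Q(x')-x\cdot Ax'.
\eeq
The kernel of $J_{Q_1,Q_2,\lam}$ is non-negative and $Q_2(m)$ is comparable to $|m|^2$. Hence it is equivalent to prove Theorem \ref{main_thm} for
\[ J_\lam f(n,t)=\sum_{m\neq0}|m|^{-k\lam}f(n-m,t-Q(m)). \]

We use Dirichlet's theorem in the following form \cite[Lemma 2.1]{Vau}: for real numbers $\theta$ and $R\geq1$, there are coprime integers $a,r$ with
\beq\label{Dirichlet}
1\leq r\leq R,\qquad |\theta-a/r|\leq \frac{1}{rR}.
\eeq

\subsection{Bilinear exponential sums}

\begin{lemma}\label{bilinear}
Let $L,r\geq1$ and $a$ be integers with $(a,r)=1$, and suppose that $|\theta-a/r|\leq L^{-2}$. Then for all $g,h:B_L\to\C$,
\[
\Big|\sum_{x,y\in B_L}e(\theta\, x\cdot y)g(x)h(y)\Big|\leq e^{2\pi k}\Big(\sqrt r+\frac{2L}{\sqrt r}\Big)^k\|g\|_2\|h\|_2.
\]
\end{lemma}

Suppose first that $\theta=a/r$. For $\xi\in(\Z/r\Z)^k$, let $G(\xi)$ and $H(\xi)$ be the sums of $g$ and $h$ over the points of $B_L$ congruent to $\xi$. There are at most $(1+2L/r)^k$ such points. By Cauchy-Schwarz, $\|G\|_2\leq(1+2L/r)^{k/2}\|g\|_2$, and likewise for $H$. Since $(a,r)=1$, the matrix with entries $r^{-k/2}e(a\,\xi\cdot\zeta/r)$ is unitary. The sum in the lemma therefore has absolute value
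\beq\label{rational}
\Big|\sum_{\xi,\zeta}e(a\,\xi\cdot\zeta/r)G(\xi)H(\zeta)\Big|\leq r^{k/2}\|G\|_2\|H\|_2\leq\Big(\sqrt r+\frac{2L}{\sqrt r}\Big)^k\|g\|_2\|h\|_2.
\eeq

In general, write $\theta=a/r+\eta$ and expand, in multi-index notation,
\[ e(\eta\,x\cdot y)=\sum_{\nu\in\Z_{\geq0}^k}\frac{(2\pi i\eta)^{\nu_1+\cdots+\nu_k}}{\nu!}\,x^\nu y^\nu. \]
For each $\nu$, apply (\ref{rational}) to the functions $x^\nu g(x)$ and $y^\nu h(y)$. We have $|x^\nu|\leq L^{\nu_1+\cdots+\nu_k}$ on $B_L$, so summing over $\nu$ multiplies the bound in (\ref{rational}) by at most
\[ \sum_\nu\frac{(2\pi|\eta|L^2)^{\nu_1+\cdots+\nu_k}}{\nu!}=e^{2\pi k|\eta|L^2}\leq e^{2\pi k}. \]
This proves the lemma.

\section{A dyadic decomposition for $J_\lam$}\label{sec_decomp}

\subsection{Main proposition}
For an integer $N\geq1$ and finite sets $E,F\subset\Z^k\times\Z$, let $I_N(E,F)$ be the number of pairs $(n,t)\in F$, $(n',t')\in E$ such that
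\beq\label{relation}
|n-n'|\leq N,\qquad t-t'=Q(n-n').
\eeq
Throughout the rest of the paper,
\[ \sig=\frac{2}{k+4}. \]

\begin{prop}[Main Proposition]\label{main_prop}
For all such $N,E,F$,
\[ I_N(E,F)\lesssim N^{k\sig}(|E||F|)^{1-\sig}. \]
\end{prop}

We postpone the proof to Section \ref{sec_arcs}, and first deduce the sufficiency of (i) and (ii). Assume these conditions, and set
\[ \al=\frac1p-(1-\lam),\qquad \be=\frac1{q'}-(1-\lam),\qquad \tau=(1-\sig)(\al+\be). \]
Condition (ii) says that $\al,\be>0$. Condition (i) says that
\[ \al+\be\geq 1-\frac{k+4}{k+2}(1-\lam)=\frac{\lam-\sig}{1-\sig}. \]
Consequently
\beq\label{tau}
\tau>0\qquad\text{and}\qquad \tau\geq\lam-\sig.
\eeq

\subsection{Summation over scales}
We claim that for all finite sets $E,F$,
\beq\label{sets}
\langle J_\lam\chi_E,\chi_F\rangle\lesssim(|E||F|)^{1-\lam}\min(|E|,|F|)^{\al+\be}.
\eeq
We may suppose that the sets are nonempty. Put $X=|E||F|$ and $\mu=\min(|E|,|F|)$. Clearly $I_N(E,F)\leq X$. Also $I_N(E,F)\leq(3N)^k\mu$, because a pair satisfying (\ref{relation}) is determined by $n-n'$ and either one of its two members. In terms of $w=N^k/X$, these two bounds and Proposition \ref{main_prop} read
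\[ I_N(E,F)\lesssim X\min(\mu w,\,w^\sig,\,1). \]
Splitting the sum defining $J_\lam$ into the ranges $N/2<|m|\leq N$, for $N=1,2,4,\ldots$, gives
\[
\langle J_\lam\chi_E,\chi_F\rangle\lesssim\sum_NN^{-k\lam}I_N(E,F)\lesssim X^{1-\lam}\sum_w\min(\mu w^{1-\lam},\,w^{\sig-\lam},\,w^{-\lam}).
\]
Here $w$ runs through a geometric progression of ratio $2^k$.

Let $w_0=\mu^{-1/(1-\sig)}$, so that $w_0\leq1$. By (\ref{tau}) we have $w^{\sig-\lam}\leq w^{-\tau}$ whenever $w\leq1$. The last sum is therefore at most
\[
\sum_{w\leq w_0}\mu w^{1-\lam}+\sum_{w_0<w\leq1}w^{-\tau}+\sum_{w>1}w^{-\lam}\lesssim\mu w_0^{1-\lam}+w_0^{-\tau}+1.
\]
Since $\mu w_0^{1-\lam}=w_0^{\sig-\lam}\leq w_0^{-\tau}$ and $w_0^{-\tau}=\mu^{\al+\be}\geq1$, this proves (\ref{sets}).

\subsection{From sets to functions}
Condition (i) gives $p<q$, so $p$ and $q'$ are finite. By positivity and duality, it is enough to show that
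\[ \langle J_\lam f,g\rangle\lesssim\|f\|_p\|g\|_{q'} \]
for finitely supported $f,g\geq0$.

Order the support of $f$ so that its values are $f_1\geq f_2\geq\cdots$, and continue this sequence by zeros. For $i\geq0$, let $E_i$ consist of the points of the support whose position in the order lies in $[2^i,2^{i+1})$, and put $u_i=2^{i/p}f_{2^i}$. Then
\[ |E_i|\leq2^i,\qquad f\leq\sum_{i\geq0}2^{-i/p}u_i\chi_{E_i},\qquad \sum_{i\geq0}u_i^p\leq2\|f\|_p^p. \]
The last inequality holds because $2^if_{2^i}^p\leq2\sum_{2^{i-1}<l\leq2^i}f_l^p$. Define $F_j$ and $v_j$ from $g$ in the same way, with $q'$ in place of $p$. Then (\ref{sets}) gives
\[
\langle J_\lam f,g\rangle\lesssim\sum_{i,j\geq0}u_iv_j\,2^{-\al i-\be j+(\al+\be)\min(i,j)}\leq\sum_{i,j\geq0}u_iv_j\,2^{-\min(\al,\be)|i-j|}.
\]
Applying H\"older's inequality for each fixed value of $i-j$, and then using $p<q$, we find that
\[ \langle J_\lam f,g\rangle\lesssim\|u\|_q\|v\|_{q'}\leq\|u\|_p\|v\|_{q'}\lesssim\|f\|_p\|g\|_{q'}. \]
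Thus Proposition \ref{main_prop} implies that (i) and (ii) are sufficient.

\section{Proof of the main proposition}\label{sec_arcs}

\subsection{Points and hyperplanes}
We begin with a version of the count in which no quadratic form appears.

\begin{prop}\label{incidence}
Let $L\geq1$ be an integer and let $E,F\subset B_L\times\Z$ be finite. The number $I$ of pairs $(x,t)\in F$, $(y,s)\in E$ with $t-s+x\cdot y=0$ satisfies
\[ I\lesssim L^{k\sig}(|E||F|)^{1-\sig}. \]
\end{prop}

We may assume that $X=|E||F|$ is nonzero. For $\theta\in\T$ and $x,y\in B_L$, define
\[ g_\theta(x)=\sum_{t:\,(x,t)\in F}e(\theta t),\qquad h_\theta(y)=\sum_{s:\,(y,s)\in E}e(-\theta s). \]
By orthogonality,
\[ I=\int_\T S(\theta)\,d\theta,\qquad\text{where}\quad S(\theta)=\sum_{x,y\in B_L}e(\theta\,x\cdot y)g_\theta(x)h_\theta(y). \]
By Parseval's identity,
\beq\label{Parseval}
\int_\T\|g_\theta\|_2^2\,d\theta=|F|,\qquad\int_\T\|h_\theta\|_2^2\,d\theta=|E|.
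\eeq

\subsection{Major and minor arcs}
Let $R\geq1$ be a real parameter. Define the major arcs by
\[ \M=\bigcup_{1\leq r\leq L^2/R}\{\theta\in\T:\operatorname{dist}(r\theta,\Z)\leq1/R\}, \]
and the minor arcs by $\m=\T\setminus\M$. The arcs may overlap, and either $\M$ or $\m$ may be empty.

Each set in the union has measure at most $2/R$. Moreover $|S(\theta)|\leq X$ for every $\theta$, since $S(\theta)$ is a sum of $X$ terms of modulus one. Hence
\beq\label{major}
\int_\M|S(\theta)|\,d\theta\leq2L^2R^{-2}X.
\eeq

Now let $\theta\in\m$, and choose $a,r$ as in (\ref{Dirichlet}). Then $|r\theta-a|\leq1/R$, so the definition of $\M$ forces $L^2/R<r\leq R$. It follows that
\[ |\theta-a/r|\leq\frac1{rR}<L^{-2},\qquad \sqrt r+\frac{2L}{\sqrt r}\leq3\sqrt R. \]
Lemma \ref{bilinear} therefore gives $|S(\theta)|\lesssim R^{k/2}\|g_\theta\|_2\|h_\theta\|_2$. By Cauchy-Schwarz and (\ref{Parseval}),
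\beq\label{minor}
\int_\m|S(\theta)|\,d\theta\lesssim R^{k/2}X^{1/2}.
\eeq

Finally, take $R=(L^4X)^{1/(k+4)}$, which is at least $1$. Then
\[ L^2R^{-2}X=R^{k/2}X^{1/2}=L^{k\sig}X^{1-\sig}, \]
and adding (\ref{major}) to (\ref{minor}) proves Proposition \ref{incidence}.

\subsection{Return to the paraboloid}
Let $N,E,F$ be as in Proposition \ref{main_prop}. For $z\in N\Z^k$, let $E_z$ and $F_z$ be the intersections of $E$ and $F$ with $(z+B_{2N})\times\Z$. Each point of $\Z^{k+1}$ lies in at most $5^k$ of these cylinders. Each pair counted by $I_N(E,F)$ lies in some $F_z\times E_z$, as we see by choosing $z$ with $|n-z|\leq N$.

Fix $z$, and write $n=z+x$ and $n'=z+x'$. By (\ref{polar}), the equation $t-t'=Q(n-n')$ is the same as
\[ \big(t-Q(x)\big)-\big(t'+Q(x')\big)+x\cdot Ax'=0. \]
Accordingly, we apply to $F_z$ and $E_z$ the respective maps
\beq\label{maps}
(n,t)\mapsto\big(x,\,t-Q(x)\big),\qquad(n',t')\mapsto\big(Ax',\,t'+Q(x')\big).
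\eeq
Both maps are injective, the second because $A$ is invertible. Their images lie in $B_L\times\Z$, where $L=2N\sum_{i,j}|A_{ij}|$. Proposition \ref{incidence}, applied to these images for each $z$, gives
\[ I_N(E,F)\lesssim N^{k\sig}\sum_z(|E_z||F_z|)^{1-\sig}. \]
Using $2(1-\sig)\geq1$ and then Cauchy-Schwarz, we obtain
\[
\sum_z(|E_z||F_z|)^{1-\sig}\leq\Big(\sum_z|E_z|^{1/2}|F_z|^{1/2}\Big)^{2(1-\sig)}\leq\big(5^{2k}|E||F|\big)^{1-\sig}.
\]
This proves Proposition \ref{main_prop}, and with it the sufficiency of (i) and (ii).

\subsection*{Remark}
The same proof applies on the discrete Heisenberg group. Let $k$ be even, and let $\omega(n,m)=n\cdot Am$, where $A$ is now an invertible antisymmetric integer matrix. Replace $Q(m)$ by $\omega(n,m)$ in the definition of $J_\lam$. The equation in (\ref{relation}) becomes $t-t'+\omega(n,n')=0$, and the only other change is to replace (\ref{maps}) by
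\[ (n,t)\mapsto\big(x,\,t+\omega(x,z)\big),\qquad(n',t')\mapsto\big(Ax',\,t'+\omega(x',z)\big). \]
So (i) and (ii) are sufficient for this operator as well. For the standard symplectic form this is the range predicted by Pierce \cite{PieH}. She proved its necessity for all even $k$, and its sufficiency for $k=2$ with strict inequality in (i).

\section{Appendix: Necessary conditions}\label{sec_nec}
Suppose that $\|J_\lam f\|_q\lesssim\|f\|_p$ for all finitely supported $f$. We recover the two conditions from the standard examples, a point and a parabolic box.

\subsection{Condition (ii)}
For $1\leq\rho\leq\infty$, the function $|m|^{-k\lam}$ belongs to $\ell^\rho(\Z^k\setminus\{0\})$ exactly when $1/\rho<\lam$. If $f$ is the characteristic function of the origin, then $J_\lam f(m,Q(m))=|m|^{-k\lam}$ for $m\neq0$. Hence $1/q<\lam$. Next, every finitely supported $f$ satisfies
\[ \Big|\sum_{m\neq0}|m|^{-k\lam}f(-m,-Q(m))\Big|=|J_\lam f(0,0)|\lesssim\|f\|_p. \]
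By duality $|m|^{-k\lam}$ belongs to $\ell^{p'}$. Thus $1/p'<\lam$, that is, $1/p>1-\lam$.

\subsection{Condition (i)}
Choose an integer $c\geq1$ with $Q(m)\leq c|m|^2$ for all $m$. For an integer $N\geq1$, let $f$ be the characteristic function of the set where $|n|\leq2N$ and $|t|\leq2cN^2$. Whenever $|n|\leq N$ and $|t|\leq cN^2$, we have
\[ J_\lam f(n,t)\geq\sum_{0<|m|\leq N}|m|^{-k\lam}\geq N^{k(1-\lam)}. \]
Therefore
\[ N^{k(1-\lam)+(k+2)/q}\leq\|J_\lam f\|_q\lesssim\|f\|_p\lesssim N^{(k+2)/p}. \]
Letting $N\to\infty$ gives (i). The proof of Theorem \ref{main_thm} is complete.

\begin{thebibliography}{99}

\bibitem{Bou} J. Bourgain, \emph{Estimations de certaines fonctions maximales}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{301} (1985), 499--502.

\bibitem{DDL} S. Dasu, C. Demeter, and B. Langowski, \emph{Sharp $\ell^p$-improving estimates for the discrete paraboloid}, J. Fourier Anal. Appl. \textbf{27} (2021); arXiv:2002.11758.

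\bibitem{HKLMY} R. Han, V. Kova\v{c}, M. T. Lacey, J. Madrid, and F. Yang, \emph{Improving estimates for discrete polynomial averages}, J. Fourier Anal. Appl. \textbf{26} (2020), Paper No. 42.

\bibitem{HY1} L. Huang and Y. Yu, \emph{Sharp discrete fractional integrals and improving estimates for cubic averages}, preprint (2026), arXiv:2612.30128.

\bibitem{HY2} L. Huang and Y. Yu, \emph{Sharp discrete fractional integrals and improving estimates for averages along higher powers}, preprint (2026), arXiv:2612.32825.

\bibitem{IW} A. D. Ionescu and S. Wainger, \emph{$L^p$ boundedness of discrete singular Radon transforms}, J. Amer. Math. Soc. \textbf{19} (2006), 357--383.

\bibitem{Obe} D. M. Oberlin, \emph{Two discrete fractional integrals}, Math. Res. Lett. \textbf{8} (2001), 1--6.

\bibitem{Pie} L. B. Pierce, \emph{Discrete fractional Radon transforms and quadratic forms}, Duke Math. J. \textbf{161} (2012), 69--106; corrected version (September 2012), arXiv:1005.4049.

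\bibitem{PieH} L. B. Pierce, \emph{A note on discrete fractional integral operators on the Heisenberg group}, Int. Math. Res. Not. (2012); arXiv:1005.4045.

\bibitem{SW1} E. M. Stein and S. Wainger, \emph{Discrete analogues in harmonic analysis, I: $\ell^2$ estimates for singular Radon transforms}, Amer. J. Math. \textbf{121} (1999), 1291--1336.

\bibitem{SW2} E. M. Stein and S. Wainger, \emph{Discrete analogues in harmonic analysis, II: Fractional integration}, J. Anal. Math. \textbf{80} (2000), 335--355.

\bibitem{SW3} E. M. Stein and S. Wainger, \emph{Two discrete fractional integral operators revisited}, J. Anal. Math. \textbf{87} (2002), 451--479.

\bibitem{Vau} R. C. Vaughan, \emph{The Hardy-Littlewood Method}, 2nd ed., Cambridge University Press, 1997.

\bibitem{Vinh} L. A. Vinh, \emph{The Szemer\'edi-Trotter type theorem and the sum-product estimate in finite fields}, European J. Combin. \textbf{32} (2011), 1177--1181.

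\end{thebibliography}

\end{document}
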